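# An elementary proof of the global rigidity of the period mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farb proved that for $g\ge3$, $n\ge0$ and $h\le g$, the only nonconstant holomorphic map of orbifolds $\mathcal M_{g,n}\to\mathcal A_h$ is the period mapping. We give a short proof from textbook facts. Two dimension counts and the braid relation determine the monodromy. The maximum principle and a limit at one cusp then determine the map. The proof uses neither Korkmaz's classification of representations nor the theory of variations of Hodge structure.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g$ with $n$ marked points. Let $\Gamma$ be its mapping class group, fixing each marked point, and let $\mathcal T$ be its Teichmüller space. Let $\mathfrak H_h$ be the Siegel upper half-space.

As in [Fa], a holomorphic map of orbifolds from $\mathcal M_{g,n}=\mathcal T/\Gamma$ to $\mathcal A_h=\mathfrak H_h/\mathrm{Sp}(2h,\mathbb Z)$ is given by a homomorphism $\phi:\Gamma\to\mathrm{Sp}(2h,\mathbb Z)$ and a $\phi$-equivariant holomorphic map $F:\mathcal T\to\mathfrak H_h$. For $B\in\mathrm{Sp}(2h,\mathbb Z)$, the pairs $(F,\phi)$ and $(B\circ F,B\phi B^{-1})$ give the same map. The period mapping is $(J,\rho)$, where $J$ is the period matrix and $\rho$ is the action on $H_1(S;\mathbb Z)$.

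**Theorem** (Farb [Fa, Theorem 1.1]). *Let $g\ge3$, $n\ge0$ and $h\le g$. Let $(F,\phi):\mathcal M_{g,n}\to\mathcal A_h$ be a nonconstant holomorphic map of orbifolds. Then $h=g$, and $(F,\phi)=(B\circ J,B\rho B^{-1})$ for some $B\in\mathrm{Sp}(2g,\mathbb Z)$.*

### Previous proofs

The known proofs first determine $\phi$ and then $F$.

- **Farb** [Fa] determines $\phi$ using the congruence subgroup property and Korkmaz's classification of representations of $\Gamma$ of dimension at most $2g$ [Ko] (see also Franks–Handel [FH]). That classification is proved by induction on the genus and a case analysis of Jordan forms. Farb then determines $F$ using the Borel–Narasimhan theorem, an energy argument along a geodesic homotopy, the Kobayashi–Ochiai extension theorem, a Lefschetz theorem, and Saito's rigidity theorems for abelian schemes.
- **Hain** [Fa, §3] keeps the first half. He replaces the second by the theorem of the fixed part and Schmid's rigidity theorem [Sc]. This is the shortest earlier proof that I know. Most of its work lies in the cited theorems of Korkmaz and Schmid.
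- **Morris** [Mo] extends the classification to $h\le 2g-1$ and to $g=2$. He reproves Korkmaz's theorem by induction, using Mochizuki's deformation theorem, Deligne's semisimplicity theorem and limit mixed Hodge structures. For $h\le g$ he then concludes as Farb and Hain do.

Serván [Se] and Zhong [Zh] apply the methods of Farb and Hain to finite covers of $\mathcal M_g$. Ding–Si–Sun [DSS] treat other period maps using harmonic maps.

### What is new

The theorem is Farb's. The contribution here is a proof that replaces both halves by elementary arguments, uniformly in $g$ and $n$.

1. **The monodromy (§3).** The semisimple parts of the images of Dehn twists all agree, because $\mathbb R^h$ contains at most $h+1$ equidistant points. One inequality then shows that $h=g$ and that the unipotent parts are transvections. The braid relation identifies them over $\mathbb Z$. There is no induction, no list of Jordan forms, and no use of the congruence subgroup property.
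2. **The map (§4).** A bounded invariant distance between $F$ and $J$ is constant, and it tends to zero along one explicit degeneration. This replaces Steps 2–6 of [Fa], or the Hodge theory in Hain's proof, by the maximum principle and removal of singularities in one variable.

The only facts about $\Gamma$ and $\mathcal T$ that we assume are those in §2. We do not recover Morris's larger range, or Korkmaz's theorem for representations that are not symplectic.

Several ideas are borrowed. The inequality (2) below is the count that Kionke and Schesler [KS] use for direct products of non-solvable groups. Recognising $\rho$ from transvections and braid relations follows Korkmaz [Ko]. Comparing two maps through a bounded plurisubharmonic function is the idea of Borel and Narasimhan [BN]. Lemma 3 is an elementary case of the classical asymptotics of period matrices. We prove each of these in the form needed.

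## 2. Standard facts

Throughout, $g\ge3$. A *curve* on $S$ is a nonseparating simple closed curve that avoids the marked points, and $T_c$ is the Dehn twist about $c$.

Fix the standard curves $a_1,\dots,a_g,b_1,\dots,b_g$ used to define $J$. Thus $a_i$ meets $b_i$ once, and all other pairs are disjoint. Suitably oriented, they identify $H_1(S;\mathbb Z)$ with $\mathbb Z^{2g}$, which carries the standard symplectic form $\langle\ ,\ \rangle$. We choose the handedness of twists so that
$$\rho(T_c)x=x+\langle[c],x\rangle[c].$$

**(A)** For $\sigma\in\Gamma$ we have $\sigma T_c\sigma^{-1}=T_{\sigma(c)}$. Twists about disjoint curves commute. If $c$ and $d$ meet once, then $T_cT_dT_c=T_dT_cT_d$. [FM, Ch. 3]

**(B)** $\Gamma$ acts transitively on curves, on ordered pairs of curves meeting once, and on ordered pairs of disjoint curves with nonseparating union. Every permutation of the $g$ handles $(a_i,b_i)$ is induced by an element of $\Gamma$. [FM, §1.3]

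**(C)** $\Gamma$ is generated by the twists about a finite set $\mathcal C$ of curves that contains all $a_i$ and $b_i$. Any two curves of $\mathcal C$ are disjoint or meet once, and the graph recording which pairs meet is a tree. For example, take Lickorish's $3g-1$ curves and replace $a_1$ by $n+1$ parallel copies, with one marked point between consecutive copies. [FM, §4.4]

**(D)** $\Gamma$ has no nontrivial abelian quotient. [FM, §5.1]

**(E)** The level $3$ subgroup of $\Gamma$ acts freely on $\mathcal T$, and the quotient $M$ is a connected smooth quasi-projective variety. [ACG, Chs. XIV–XVI]

**(F)** Let $\tau=T_{a_1}\cdots T_{a_g}$, and let $\mathbb H$ be the upper half-plane. There is a holomorphic map $\gamma:\mathbb H\to\mathcal T$ with $\gamma(z+1)=\tau^{\pm1}\gamma(z)$, for a fixed sign.

Fact (F) is the usual plumbing construction. On the Riemann sphere, choose $2g$ disjoint closed unit discs with centred coordinates $z_1,w_1,\dots,z_g,w_g$, and choose $n$ points outside them. For $0<|q|<1$, remove the discs $|z_j|\le|q|$ and $|w_j|\le|q|$, and glue the remaining annuli by $z_jw_j=q$. This gives a holomorphic family of $n$-pointed Riemann surfaces of genus $g$ over the punctured disc. Mark it so that the cores of the annuli are the $a_j$. Its monodromy is then $\tau^{\pm1}$. Putting $q=e^{2\pi iz}$ gives $\gamma$, by the universal property of $\mathcal T$ [ACG, Chs. X, XV].

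## 3. The monodromy

**Proposition 1.** *Let $h\le g$, and let $\phi:\Gamma\to\mathrm{Sp}(2h,\mathbb Z)$ be a nontrivial homomorphism. Then $h=g$ and $\phi=A\rho A^{-1}$, where $A\in\mathrm{GL}(2g,\mathbb Z)$ multiplies the symplectic form by a sign $k=\pm1$.*

*Proof.* For each curve $c$, let $\phi(T_c)=s_cu_c$ be the Jordan decomposition in $\mathrm{Sp}(2h,\mathbb C)$, with $s_c$ semisimple and $u_c$ unipotent. Both are polynomials in $\phi(T_c)$. Conjugation by $\phi(\sigma)$ takes $s_c$ to $s_{\sigma(c)}$ and $u_c$ to $u_{\sigma(c)}$.

**Step 1. The matrix $s_c$ does not depend on $c$.**

The $2g$ edges of a pyramid over a $g$-gon form a graph with first Betti number $g$. This graph stays connected when any two edges are deleted. View $S$ as the boundary of a thickening of the graph. The meridians of the edges are $2g$ disjoint curves, any two of which have nonseparating union. Let $s_1,\dots,s_{2g}$ be the corresponding semisimple parts.

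These matrices commute. The symplectic form pairs each of their joint eigenspaces with the one having the inverse eigenvalues. So in a suitable symplectic basis,
$$s_i=\operatorname{diag}(\lambda_{i1},\dots,\lambda_{ih},\lambda_{i1}^{-1},\dots,\lambda_{ih}^{-1})\qquad\text{for all }i.$$

Let $\theta:\mathbb C^\times\to\mathbb R$ be any function that is even or odd under $\lambda\mapsto\lambda^{-1}$. Define $\theta(s_i)$ by applying $\theta$ to the eigenvalues, and put
$$p_i=(\theta(\lambda_{i1}),\dots,\theta(\lambda_{ih}))\in\mathbb R^h.$$
Then
$$2\,|p_i-p_j|^2=\operatorname{tr}\big((\theta(s_i)-\theta(s_j))^2\big).$$
By (B), all pairs $(s_i,s_j)$ with $i\ne j$ are conjugate. So all the distances $|p_i-p_j|$ with $i\ne j$ equal one number $r$.

If $r>0$, the $p_i$ are the vertices of a regular simplex of dimension $2g-1>h$, which is impossible in $\mathbb R^h$. Hence $r=0$, and $\theta(s_1)=\theta(s_2)$. The function $\lambda\mapsto\lambda$ is a complex linear combination of such functions $\theta$, so $s_1=s_2$.

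By (B), it follows that $s_c=s_e$ whenever $c$ and $e$ are disjoint with nonseparating union. If $c$ and $d$ meet once, a curve $e$ outside the one-holed torus around $c\cup d$ gives $s_c=s_e=s_d$. So all $c\in\mathcal C$ have the same semisimple part $s$. It commutes with the image of every generator, hence with $\phi(\Gamma)$. By conjugation, $s_c=s$ for every curve $c$.

Consequently the matrices $u_c=s^{-1}\phi(T_c)$ satisfy the commutation and braid relations of (A). Moreover,
$$u_c\ne u_d\quad\text{whenever $c$ and $d$ meet once.}\tag{1}$$
Otherwise, by (B), equality would hold for every such pair. All the generators in (C) would then have the same image, and $\phi$ would be trivial by (D).

**Step 2. We have $h=g$ and $s=\pm I$, and each $u_c-I$ has rank one.**

Let $G_i$ be the group generated by $u_{a_i}$ and $u_{b_i}$. Different $G_i$ commute, so $G=G_1\times\dots\times G_g$ acts on $V=\mathbb C^{2h}$. Fix a composition series of $V$. Like every finite-dimensional irreducible complex representation of a direct product, each composition factor $W$ is a tensor product $W_1\otimes\dots\otimes W_g$ of irreducible $G_i$-modules.

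Let $E(W)$ be the set of $i$ for which $G_i$ acts nontrivially on $W$. Since $G_i$ is generated by unipotent matrices, $\dim W_i\ge2$ for $i\in E(W)$.

Every $i$ lies in some $E(W)$. Otherwise $G_i$ would be unitriangular in a suitable basis, hence nilpotent. Its abelianization is cyclic by the braid relation, and a nilpotent group with cyclic abelianization is cyclic. The braid relation would then give $u_{a_i}=u_{b_i}$, contrary to (1).

Summing over the factors of the series, we get
$$2g\ \ge\ 2h\ =\ \sum_W\dim W\ \ge\ \sum_W2^{|E(W)|}\ \ge\ \sum_W2\,|E(W)|\ \ge\ 2g.\tag{2}$$
So equality holds throughout. Thus $h=g$, the sets $E(W)$ partition $\{1,\dots,g\}$ into blocks of size one or two, and $\dim W=2^{|E(W)|}$.

By (B), every permutation of the $G_i$ is realised by conjugation in $\phi(\Gamma)$. By the Jordan–Hölder theorem, the partition is therefore invariant under all permutations. Since $g\ge3$, it has no block of size two.

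The first term of the series is thus an irreducible plane in $V$ on which exactly one $G_i$ acts nontrivially. Permuting the handles gives such a plane $V_i$ for every $i$. These $G$-modules are pairwise non-isomorphic, so
$$V=V_1\oplus\dots\oplus V_g.$$

Now $u_{a_1}$ is unipotent on the plane $V_1$ and is the identity on the other planes. All the $u_c$ are conjugate, so by (1) none of them equals $I$. Hence every $u_c-I$ has rank one.

By Schur's lemma, $s$ acts by a scalar on each $V_i$. The scalars agree because $s$ commutes with the matrices that permute the $V_i$. Since $s$ is symplectic, $s=\pm I$.

**Step 3. Identifying the transvections.**

By Step 2, $u_c$ is a transvection in $\mathrm{Sp}(2g,\mathbb Z)$. So
$$u_cx=x+k\langle v_c,x\rangle v_c,$$
where $k$ is a nonzero integer and $v_c\in\mathbb Z^{2g}$ is a primitive vector, unique up to sign. The integer $k$ does not depend on $c$, because the $u_c$ are conjugate in $\mathrm{Sp}(2g,\mathbb Z)$.

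For two curves $c,d$, put $X=u_c-I$, $Y=u_d-I$ and $m=\langle v_c,v_d\rangle$. Then
$$X^2=Y^2=0,\qquad XYX=-k^2m^2X,\qquad YXY=-k^2m^2Y.$$
If $c$ and $d$ are disjoint, then $XYX=X^2Y=0$, so $m=0$. If they meet once, the braid relation reads $(1-k^2m^2)(X-Y)=0$. By (1), this gives $k=\pm1$ and $m=\pm1$.

Orient the remaining curves of $\mathcal C$. Since the graph in (C) is a tree, we can choose the signs of the $v_c$ one at a time so that
$$\langle v_c,v_d\rangle=k\,\langle[c],[d]\rangle\qquad\text{for all }c,d\in\mathcal C.$$
Define $A$ by $A[a_i]=v_{a_i}$ and $A[b_i]=v_{b_i}$. This integer matrix multiplies the form by $k=\pm1$, so it lies in $\mathrm{GL}(2g,\mathbb Z)$.

For $c\in\mathcal C$, the vectors $v_c$ and $A[c]$ have the same pairings with the basis $v_{a_i},v_{b_i}$, so they are equal. Hence $u_c=A\rho(T_c)A^{-1}$. Thus $\phi$ and $A\rho A^{-1}$ agree up to sign on generators, so they differ by a homomorphism $\Gamma\to\{\pm I\}$. This homomorphism is trivial by (D). ∎

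The sign $k=-1$ does occur for homomorphisms (compare [Zh, Theorem B]). Lemma 3 will exclude it for holomorphic maps.

## 4. The map

For $Z,Z'\in\mathfrak H_h$, define a variant of the Carathéodory distance by
$$\delta(Z,Z')=\sup\big\{\,|f(Z)-f(Z')|\ :\ f\text{ holomorphic on }\mathfrak H_h,\ |f|\le1\,\big\}.$$
It is at most $2$, and it is invariant under every biholomorphism of $\mathfrak H_h$. It is continuous, because the functions $f$ are locally uniformly Lipschitz by Cauchy's estimates. It vanishes only when $Z=Z'$, because $\mathfrak H_h$ is biholomorphic to a bounded domain.

**Lemma 2.** *If $F_1,F_2:\mathcal T\to\mathfrak H_h$ are holomorphic and equivariant for the same homomorphism, then $x\mapsto\delta(F_1(x),F_2(x))$ is constant.*

*Proof.* This function is continuous and is a supremum of absolute values of holomorphic functions, so it is plurisubharmonic. It is also bounded and $\Gamma$-invariant, so it descends to a bounded plurisubharmonic function on the variety $M$ of (E).

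Any two points of $M$ lie on an irreducible algebraic curve [Mu, §6]. Its normalization is a compact Riemann surface with finitely many points removed. A bounded subharmonic function there extends subharmonically across those points, so it is constant by the maximum principle. ∎

**Lemma 3.** *Let $P:\mathbb H\to\mathfrak H_g$ be holomorphic, with $P(z+1)=P(z)+kI$ and $k=\pm1$. Then $k=1$, and $P(iy)/y\to iI$ as $y\to+\infty$.*

*Proof.* Fix a nonzero $v\in\mathbb Z^g$ and put $p(z)=v^{t}P(z)v$. Then $\operatorname{Im}p>0$ and $p(z+1)=p(z)+k|v|^2$. So $e^{2\pi ip}$ is a bounded, zero-free holomorphic function of $q=e^{2\pi iz}$ on the punctured unit disc.

By Riemann's removable singularity theorem, this function equals $q^\ell e^{2\pi i\psi(q)}$, where $\ell\ge0$ is an integer and $\psi$ is holomorphic on the whole disc. Therefore
$$p(z)=\ell z+\psi(q)+\text{constant}.$$
Comparing $z$ with $z+1$ gives $k|v|^2=\ell\ge0$. Hence $k=1$ and $p(iy)/y\to i|v|^2$. This holds for every nonzero $v\in\mathbb Z^g$, so polarization gives $P(iy)/y\to iI$. ∎

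**Proof of the Theorem.** Suppose that $\phi$ is trivial, and fix $x_0\in\mathcal T$. Lemma 2, applied to $F$ and the constant map with value $F(x_0)$, shows that $F$ is constant. This is excluded, so $\phi$ is nontrivial.

By Proposition 1, $h=g$ and $\phi=A\rho A^{-1}$, where $A$ multiplies the form by $k=\pm1$. Write $A=BD$, with $D=\operatorname{diag}(kI,I)$ and $B\in\mathrm{Sp}(2g,\mathbb Z)$. Replacing $(F,\phi)$ by $(B^{-1}\circ F,B^{-1}\phi B)$, we may assume that $\phi=D\rho D^{-1}$. For the element $\tau$ of (F) we then have
$$\rho(\tau)=\begin{pmatrix}I&I\\0&I\end{pmatrix},\qquad\phi(\tau)=\begin{pmatrix}I&kI\\0&I\end{pmatrix}.$$
These act on $\mathfrak H_g$ by $Z\mapsto Z+I$ and $Z\mapsto Z+kI$.

Lemma 3 applied to $J\circ\gamma$ shows that the sign in (F) is $+$. Applied to $F\circ\gamma$, it then shows that $k=1$. Hence $\phi=\rho$, and $\delta(F,J)$ is constant by Lemma 2.

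We compute this constant along $\gamma$. Since $Z\mapsto Z/y$ is a biholomorphism of $\mathfrak H_g$ for $y>0$, Lemma 3 gives
$$\delta\big(F(\gamma(iy)),J(\gamma(iy))\big)=\delta\Big(\frac{F(\gamma(iy))}{y},\frac{J(\gamma(iy))}{y}\Big)\ \longrightarrow\ \delta(iI,iI)=0\qquad(y\to+\infty).$$
So the constant is zero, and $F=J$. ∎
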